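# Turing instabilities for any number of interacting species

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives necessary and sufficient conditions for Turing and Turing–Hopf instabilities with any number $N$ of species and any real diffusion matrix. The conditions are inequalities for the signatures of ten explicit symmetric matrices, and they need no genericity assumption. They extend Piskovsky's result for three species with positive diagonal diffusion. I also determine how complicated such conditions must be. For distinct positive diffusivities, the least degree of polynomial inequalities in the Jacobian that decide whether there is an instability is exactly $N(N-1)(N-2)$ when $N\ge3$. The least degree needed to decide its type is exactly $N(N-1)^2$ when $N\ge4$.

## 1. Introduction

Let $\mathbf n^*$ be a steady state of the reaction system $\dot{\mathbf n}=\mathbf f(\mathbf n)$ with $N\ge2$ species. Call a matrix or a polynomial *stable* if its eigenvalues or roots have negative real parts, and suppose that the Jacobian $J$ at $\mathbf n^*$ is stable. Consider
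$$\partial_t\mathbf n=D\nabla^2\mathbf n+\mathbf f(\mathbf n),$$
where $D$ is a real matrix, so that cross-diffusion and immobile species are allowed. The growth rates at wavenumber $k$ are the roots $\lambda$ of
$$p(\lambda,y)=\det(\lambda I-J+yD),\qquad y=k^2\ge0 .$$
I use the terminology of [1].

**Definition 1.** There is an *instability* if $p(\cdot,y)$ has a root with positive real part for some $y\geq0$. It is a *Turing–Hopf instability* if some such root is non-real, and a *Turing instability* otherwise. The *type* of $J$ is whichever case holds: none, Turing or Turing–Hopf.

For positive diagonal $D$, the type is decided by a classical inequality when $N=2$ [2] and by Piskovsky's inequalities when $N=3$ [1]. For general $N$, the papers [3, 4, 5] ask whether $D$ or $J$ can be chosen to produce an instability. When both are given, crossings of the imaginary axis can be located with determinants [6, 7], stability can be tested by semidefinite programming [8], and the stationary threshold lies on a discriminant [9]. These methods do not decide the type, which for $N\ge4$ cannot be read off from the imaginary axis (Theorem 2(c)).

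The Tarski–Seidenberg theorem guarantees that some inequality conditions exist, and parametric Hermite matrices count real solutions of polynomial systems for generic parameters [10, 11]. Below, Hermite matrices are combined with an operator of Nuij [12] to obtain explicit conditions valid for all parameters. The optimal degree is then found by matching upper and lower bounds.

## 2. Main Result

Let $q(\lambda,y)$ be a real polynomial of total degree $N$ in which $\lambda^N$ has coefficient $1$. Write $q^\circ$ for its part of degree $N$, and define $E$ and $O$ by
$$q(\lambda,y)=E(-\lambda^2,y)+\lambda\,O(-\lambda^2,y).$$
The following systems describe a zero root (T), a pair of roots $\pm i\sqrt x$ (H), and a collision of roots at $x$ (C). Each comes with a list of $n_X$ monomials $m_i$.

| $X$ | equations | monomials | $n_X$ |
|---|---|---|---|
| T | $q(0,y)=0$ | $y^b$, $\ b\le N-1$ | $N$ |
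| H | $E(x,y)=O(x,y)=0$ | $x^ay^b$, $\ 4a+b\le 2N-4$ | $N(N-1)/2$ |
| C | $q(x,y)=q_\lambda(x,y)=0$ | $x^ay^b$, $\ 2a+b\le 2N-3$ | $N(N-1)$ |

Let $z$ run over the complex solutions of system $X$, with multiplicity, and put
$$M_X(g)=\Big(\sum_z g(z)m_i(z)m_j(z)\Big)_{i,j},\qquad \nu_X(g)=\prod_z g(z).$$
Writing $\operatorname{sig}$ for the number of positive minus the number of negative eigenvalues, define
$$\sigma_T=\sum_{g\in\{1,y\}}\operatorname{sig}M_T(g),\qquad \sigma_X=\sum_{g\in\{1,x,y,xy\}}\operatorname{sig}M_X(g)\quad(X=H,C).$$
Finally, set
$$(\mathcal N_sf)(\lambda)=\big[(1+s\partial_\lambda)^{N-1}f\big](\lambda+N^2s),\qquad q_\varepsilon(\cdot,y)=\mathcal N_{\varepsilon(1+y)}\,p(\cdot,y).$$

**Theorem 1.** Let $J$ be stable, let $D$ be any real matrix, and take $q=q_\varepsilon$. For all sufficiently small $\varepsilon>0$:

(a) there is a Turing–Hopf instability if and only if $\sigma_H+\sigma_C>0$;

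(b) there is a Turing instability if and only if $\sigma_H=\sigma_C=0<\sigma_T$.

If $N\le3$ and no eigenvalue of $D$ has negative real part, $\sigma_C$ can be omitted from both conditions.

No equation has to be solved and no value of $\varepsilon$ has to be chosen. Lemma 2 computes the matrix entries by polynomial division, as polynomials in $J$ with coefficients rational in $D$ and $\varepsilon$. Descartes' rule gives each signature from the signs of the coefficients of the matrix's characteristic polynomial. These are the signs of their lowest-order terms in $\varepsilon$.

For example, write $q=\lambda^N+a_1(y)\lambda^{N-1}+\dots+a_N(y)$. For $N=3$, system H reads $a_1a_2=a_3$, $x=a_2$, which involves the two polynomials analysed in [1]. For $N=4$ it reads $a_1x=a_3$, $x^2-a_2x+a_4=0$, and the matrices for T, H and C have orders $4$, $6$ and $12$.

For the other two theorems, assume that
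$$D=\operatorname{diag}(d_1,\dots,d_N)\ \text{ with distinct } d_i>0. \tag{1}$$
A change of basis covers any $D$ with distinct positive eigenvalues. Taking $q=p$, define
$$S=\nu_T\big(p_y(0,y)\big),\quad B=\nu_T\big(p_\lambda(0,y)\big),\quad W=\nu_H(E_xO_y-E_yO_x),\quad \Delta=\nu_C(p_y).$$

**Theorem 2.** Let $N\ge3$ and fix $D$ as in (1).

(a) $S,B,W,\Delta$ are homogeneous polynomials in $J$ of degrees $N(N-1)$, $N(N-1)$, $N(N-1)(N-2)$ and $N(N-1)^2$. The first three are irreducible over $\mathbb C$, and so is $\Delta$ when $N\ge4$.

(b) The set of stable $J$ at which the type is not locally constant has Zariski closure $\{SBW=0\}$ for $N=3$ and $\{SBW\Delta=0\}$ for $N\ge4$.

(c) For $N\ge4$, a nonempty open set of stable $J$ has a Turing–Hopf instability although $p(\cdot,y)$ has no nonzero imaginary root for any $y\ge0$.

Part (c) shows that Lemma 3 of [1], on which the three-species proof rests, fails for every $N\ge4$. The example couples two stationary instabilities, a source of oscillations known from model studies [13].

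**Definition 2.** Fix $D$. A *criterion* for a property is a finite list of nonzero real polynomials in the entries of $J$ whose signs decide the property for every stable $J$. Its *degree* is the largest degree in the list.

**Theorem 3.** Fix $D$ as in (1). For $N\ge3$, the least degree of a criterion for instability is $N(N-1)(N-2)$. The least degree of a criterion for Turing–Hopf instability, and likewise for Turing instability, is $6$ for $N=3$ and $N(N-1)^2$ for $N\ge4$.

For comparison, Sturm's theorem applied to the Hurwitz determinant of order $N-1$ involves its discriminant in $y$, whose degree is asymptotic to $N^4/4$.

## 3. Auxiliary Results

The first lemma is a half-plane version of Nuij's observation [12] that $1+s\partial_\lambda$ separates the roots of a real-rooted polynomial.

**Lemma 1.** Let $f$ be real and monic of degree $N$, let $s>0$ and let $\alpha\in\mathbb R$.

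(a) If $f$ has no root with $\operatorname{Re}\lambda>\alpha$, then $\mathcal N_sf$ has none with $\operatorname{Re}\lambda\ge\alpha$.

(b) If the roots of $f$ with $\operatorname{Re}\lambda>\alpha$ are real, then the roots of $\mathcal N_sf$ with $\operatorname{Re}\lambda\ge\alpha$ are real and simple.

*Proof.* In (a), $\operatorname{Re}(f'/f)>0$ for $\operatorname{Re}\lambda>\alpha$, so $f+sf'$ has no root there. Iterate and shift.

In (b), let $\lambda$ be a root of $f+sf'$ with $\operatorname{Re}\lambda=\alpha+\rho$ and $\rho>Ns/2$. If $f(\lambda)=0$, then $\lambda$ is real and its multiplicity has dropped by one. Otherwise write $f'/f=u+v$, where $u=\sum_j(\lambda-r_j)^{-1}$ runs over the $m$ real roots and $v$ runs over the others. Since $u+v=-1/s$ and $\operatorname{Re}v\ge0$, we have $|u|\ge1/s$. Cauchy–Schwarz and $m(N-m)\le N^2/4$ give
$$\sum_j|\lambda-r_j|^{-2}\ge\frac1{ms^2}>\frac{N-m}{\rho^2}. \tag{2}$$
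On the vertical line through $\lambda$ we have $|v'|\le(N-m)/\rho^2$, and $v$ is real on the real axis. Thus
$$|\operatorname{Im}v|\le|\operatorname{Im}\lambda|\,\frac{N-m}{\rho^2},\qquad |\operatorname{Im}u|=|\operatorname{Im}\lambda|\sum_j|\lambda-r_j|^{-2}.$$
As $\operatorname{Im}(u+v)=0$, (2) forces $\lambda$ to be real. Then (2) also gives $u'+v'<0$, so the root is simple.

After $N-1$ steps, all roots with $\operatorname{Re}\lambda>\alpha+N(N-1)s/2$ are real and simple. The shift by $N^2s$ finishes the proof. ∎

**Lemma 2.** Suppose that $q^\circ(\lambda,1)$ has distinct negative roots, or that $q=q_\varepsilon$ with $\varepsilon>0$ small. Then the listed monomials form a basis of the quotient $A_X$ of the polynomial ring by the equations of $X$. The matrix $L_g$ of multiplication by a given polynomial $g$ on $A_X$ is polynomial in the coefficients of $q-q^\circ$ and rational in those of $q^\circ$.

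*Proof.* Applied to $q^\circ$, the algorithms of Sturm and Routh both produce forms $R_j(\lambda,y)$ of degree $N-j$ and linear forms $\ell_j$ with
$$R_{j-1}=\ell_jR_j+y^2R_{j+1}\qquad(1\le j\le N-1).$$
For Sturm, $R_0=q^\circ$ and $R_1=q^\circ_\lambda$. For Routh, $q^\circ=R_0+yR_1$, all $R_j$ are even in $y$, and $\ell_j$ is a multiple of $\lambda$. Call the coefficient of $\lambda^{N-j}$ in $R_j$ a pivot. If $q^\circ(\lambda,1)$ has distinct negative roots, the theorems of Sturm and Routh show that all pivots are nonzero, and $q^\circ(0,1)\neq0$.

For $q=q_\varepsilon$ we have $q^\circ(\lambda,1)=\mathcal N_\varepsilon\det(\lambda I+D)$. Hence $\varepsilon^{-N}q^\circ(\varepsilon\lambda,1)\to\mathcal N_1\lambda^N$ as $\varepsilon\to\infty$. The limit has distinct negative roots by Lemma 1. The pivots and $q^\circ(0,1)$ are therefore nonzero rational functions of $\varepsilon$, so they do not vanish for small $\varepsilon>0$. This settles T.

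For C, use Sturm's algorithm and put $G_0=q$, $G_1=q_\lambda$, $G_2=G_0-\ell_1G_1$ and
$$G_{j+1}=y^2G_{j-1}-\ell_jG_j\qquad(j\ge2). \tag{3}$$
For $j\ge1$, the top-degree part of $G_j$ is $y^{2j-2}R_j$. Order monomials by total degree and then by degree in $\lambda$. Division by the $G_j$ reduces any polynomial to a combination of the $N(N-1)$ monomials $\lambda^ay^b$ with $2a+b\le2N-3$. The forms $R_0,R_1$ have no common projective zero, so $\dim A_C=N(N-1)$ by Bézout's theorem. The monomials are thus a basis.

For H, use Routh's algorithm. Let $G_0,G_1$ be $E(-\lambda^2,y)$ and $\lambda O(-\lambda^2,y)$, ordered so that their top-degree parts are $R_0$ and $yR_1$. Put $G_2=yG_0-\ell_1G_1$ and continue by (3). Now $G_j$ has top-degree part $y^{2j-1}R_j$ for $j\geq1$. The same argument shows that the $N^2$ monomials $\lambda^ay^b$ with $2a+b\le2N-2$ are a basis of $\mathbb R[\lambda,y]/(G_0,G_1)$. The part of this quotient that is odd in $\lambda$ is isomorphic to $A_H$ through $f\mapsto\lambda f(-\lambda^2,y)$, which gives the listed basis.

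These reductions divide only by pivots and by $q^\circ(0,1)$, which proves the last claim. ∎

By Stickelberger's theorem, $\sum_zg(z)=\operatorname{tr}L_g$ and $\nu_X(g)=\det L_g$. By Hermite's theorem, $\operatorname{sig}M_X(g)$ is the sum of $\operatorname{sgn}g(z)$ over the distinct real solutions. Both are proved in [14, Chapter 4].

**Lemma 3.** Let $q$ be as in Lemma 2, with $q(\cdot,0)$ stable. Then each $\sigma_X$ is nonnegative, and the following hold.

(a) $\sigma_H+\sigma_C=0$ if and only if, for all $y\ge0$, the roots of $q(\cdot,y)$ with $\operatorname{Re}\lambda\ge0$ are real and simple.

(b) $\sigma_T+\sigma_H=0$ if and only if $q(\cdot,y)$ is stable for all $y\ge0$.

(c) If $N\le3$ and $q^\circ(\cdot,1)$ is stable, then $\sigma_H=0$ implies $\sigma_C=0$.

*Proof.* By Hermite's theorem, each real solution contributes $1+\operatorname{sgn}y$ to $\sigma_T$, or $(1+\operatorname{sgn}x)(1+\operatorname{sgn}y)$ to $\sigma_H$ or $\sigma_C$. So $\sigma_X\ge0$, with $\sigma_X>0$ exactly when $X$ has a solution with nonnegative coordinates. For H, such a solution is a nonzero imaginary pair or a multiple root at $0$. Part (b) and the "if" half of (a) follow.

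For the other half of (a), let $\sigma_H=\sigma_C=0$. It remains to exclude roots in the open first quadrant. The set of $y\geq0$ with such a root is open and avoids a neighbourhood of $0$. If it is nonempty, then at its infimum some root on the boundary of the quadrant is a limit of non-real roots. That root is either nonzero imaginary or, being a limit of conjugate pairs, a multiple root in $[0,\infty)$. Both are excluded.

In (c), $q(\cdot,y)$ is stable for $y=0$ and for large $y$. Since $\sigma_H=0$, roots pass between the half-planes only through $0$, one at a time. A positive multiple root would require two entries and two exits, hence four zeros of $q(0,y)$. This is impossible for $N\le3$. ∎

Call a solution $(x,y)=(-\mu^2,y_0)$ of H *separated* if $q(\lambda,y_0)=(\lambda^2-\mu^2)r(\lambda)$ with $r(\pm\mu)\ne0$. Then let $\theta(y)$ and $\pi(y)$ be the sum and product of the two roots that continue $\pm\mu$. Both are analytic near $y_0$.

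**Lemma 4.** At a solution of H, the Jacobian determinant $\mathcal J=E_xO_y-E_yO_x$ satisfies
$$4\mu^2\mathcal J=q_\lambda(\mu,y_0)\,q_y(-\mu,y_0)+q_\lambda(-\mu,y_0)\,q_y(\mu,y_0). \tag{4}$$
At a separated solution, $\mathcal J=r(\mu)r(-\mu)\,\theta'(y_0)$.

*Proof.* Substituting $q_\lambda(\pm\mu)=\mp2\mu E_x-2\mu^2O_x$ and $q_y(\pm\mu)=E_y\pm\mu O_y$ gives (4). Near a separated solution, factor $q=(\lambda^2-\theta\lambda+\pi)(\tilde E+\lambda\tilde O)$, where $\tilde E,\tilde O$ depend on $x=-\lambda^2$ and $y$. Then
$$\begin{pmatrix}E\\O\end{pmatrix}=\begin{pmatrix}\tilde E&x\tilde O\\ \tilde O&-\tilde E\end{pmatrix}\begin{pmatrix}\pi-x\\ \theta\end{pmatrix}.$$
At the solution, the matrix has determinant $-r(\mu)r(-\mu)$ and $(\pi-x,\theta)$ has Jacobian determinant $-\theta'$. ∎

## 4. Proof of the Main Result

**Proof of Theorem 1.** By Lemma 1(a), $q_\varepsilon(\cdot,0)$ is stable, so Lemma 3 applies. If there is no Turing–Hopf instability, Lemmas 1(b) and 3(a) give $\sigma_H+\sigma_C=0$. If there is one, a non-real root with positive real part persists in $q_\varepsilon$ for small $\varepsilon$, so $\sigma_H+\sigma_C>0$. This proves (a).

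In the same way, Lemmas 1(a) and 3(b) show that there is an instability exactly when $\sigma_T+\sigma_H>0$. Together with (a), this gives (b). The last statement follows from Lemma 3(c), since $\mathcal N_\varepsilon\det(\lambda I+D)$ is then stable. ∎

From now on, assume (1) and $N\ge3$. Let $\mathcal P$ be the affine space of real $q$ with $q^\circ=\prod_i(\lambda+d_iy)$. Near any point of $\mathcal P$, the polynomials $q(\cdot,y)$ are stable for all $y$ beyond a common bound. By compactness, the root properties in Lemma 3(a) and (b) are open in $\mathcal P$. Having a root, or a non-real root, with positive real part at some $y\geq0$ is also open.

Give the coefficient of $\lambda^ay^b$ in $q$ the *weight* $N-a-b$, which for $q=p$ is its degree in $J$. Give $y$ weight $1$, and give $x$ weight $2$ in H and $1$ in C. Rescaling $(\lambda,y)$ shows that if $g$ has weight $w$, then $\sum_zg(z)$ has weight $w$ and $\nu_X(g)$ has weight $n_Xw$. Since $p_y,p_\lambda$ have weight $N-1$ and $\mathcal J$ has weight $2N-4$, this gives the degrees in Theorem 2(a). The next two lemmas prove irreducibility.

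**Lemma 5.** The zero sets of $S,B,W,\Delta$ in $\mathbb C^{N\times N}$ are irreducible hypersurfaces.

*Proof.* A generic diagonal $J$ has $SBW\ne0$, and the dimension count below shows $\Delta\not\equiv0$. Every component of a hypersurface has dimension $N^2-1$, so sets of smaller dimension can be discarded.

The matrices with a given characteristic polynomial form the closure of the conjugacy class of the companion matrix, an irreducible variety of dimension $N^2-N$ [15]. Hence an irreducible variety of characteristic polynomials gives an irreducible variety of matrices of the same codimension. This settles $S$, which vanishes when $D^{-1}J$ has a multiple eigenvalue. It also settles $B$, which vanishes when $J=K+yD$ and $0$ is a multiple eigenvalue of $K$.

*The polynomial $W$.* It vanishes when some $K=J-yD$ has eigenvalues $\pm\mu$ with $\mathcal J=0$. Suppose first that this solution is not separated. A triple zero eigenvalue, or two multiple eigenvalues $\pm\mu\neq0$, has codimension at least $3$ in $K$. Otherwise $\mu\ne0$ is multiple and $-\mu$ is simple, which has codimension $2$, and (4) adds the condition
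$$\operatorname{tr}\big(\operatorname{adj}(\mu I-K)D\big)=0.$$
On the conjugacy class of the companion matrix, this adjugate runs through all rank-one nilpotent matrices. These span the traceless matrices and $D$ is not scalar, so the condition raises the codimension to $3$. Allowing for $y$, all these $J$ can be discarded.

For a separated solution, let $P$ be the rank-two spectral projector of $K$ for $\pm\mu$. Then $\theta'=-\operatorname{tr}(PD)$, so the conditions are
$$\operatorname{tr}(PD)=0,\qquad PK=KP,\qquad\operatorname{tr}(PK)=0.$$
The projectors onto a given plane form an affine space. On it, $\operatorname{tr}(PD)$ is a nonconstant affine function unless the plane is $D$-invariant, in which case it equals some $d_i+d_j\ne0$. The admissible $P$ thus form an affine bundle over a nonempty open subset of the Grassmannian, and the admissible $K$ form a vector bundle over that. The family of $(y,P,K)$ is irreducible, and so is $\{W=0\}$.

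*The polynomial $\Delta$.* It vanishes when the curve $p=0$ has a singular point $(\lambda,y)$. Put $K=J-yD-\lambda I$. Matrices of rank at most $N-2$ have codimension $4$, so the corresponding $J$ can be discarded. If $K$ has rank $N-1$, its adjugate is a nonzero multiple of $vu^{\mathsf T}$, where $Kv=0$ and $u^{\mathsf T}K=0$. The point is then singular exactly when
$$u^{\mathsf T}v=u^{\mathsf T}Dv=0.$$
Given $u$ and $v$, the matrix $K$ lies in a vector space of dimension $(N-1)^2$. The tuples $(\lambda,y,[v],[u],K)$ with $v$ an eigenvector of $D$ have dimension $2+(N-2)+(N-1)^2\le N^2-2$, and are discarded. For other $v$, the class $[u]$ ranges over a $\mathbb P^{N-3}$. The remaining tuples form an irreducible variety $Y$ of dimension $N^2-1$, whose image is dense in $\{\Delta=0\}$. ∎

**Lemma 6.** Let $F$ be $S$, $W$ or $B$, or let $F=\Delta$ and $N\ge4$. Then $F$ is not a proper power. Moreover, near some stable $J_0$ there is a real-analytic function $\varphi$ with $\varphi(J_0)=0$ and $d\varphi\ne0$, such that $F$ vanishes on $\{\varphi=0\}$ and the type is as follows.

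| $F$ | $S$ | $W$ | $B$ | $\Delta$ |
|---|---|---|---|---|
| $\varphi\le0$ | none | none | Turing | Turing |
| $\varphi>0$ | Turing | Turing–Hopf | Turing–Hopf | Turing–Hopf |

*Proof.* Put $l_i=\lambda+d_iy-\alpha_i$. The three-species Jacobian
$$\begin{pmatrix}\alpha_1&1&0\\ \beta_1&\alpha_2&1\\ \gamma&\beta_2&\alpha_3\end{pmatrix}\quad\text{has}\quad p=l_1l_2l_3-\beta_1l_3-\beta_2l_1-\gamma .$$
Because the $d_i$ are distinct, the $\alpha_i$ can match any terms of degree two, and then $\beta_1,\beta_2,\gamma$ can match any lower terms. So every real cubic with the right top-degree part occurs. The upper left block does the same for quadratics.

*The polynomials $S$, $W$ and $B$.* Let $e_1,e_2,e_3$ be the elementary symmetric functions of $d_1,d_2,d_3$, and put $e=e_1e_2-e_3>0$. For monic quadratics $U(y)$ and $V(y)$, realise the cubic with
$$a_1=e_1(y+1),\qquad a_2=(e_3U+eV)/e_1,\qquad a_3=e_3(y+1)U.$$
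Its roots satisfy
$$-(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)=a_1a_2-a_3=e(y+1)V. \tag{5}$$
By the Routh–Hurwitz criterion, it is stable at each $y\ge0$ where $U,V>0$. Below, $U$ and $V$ depend on a small parameter $\tau$, and $J_0$ corresponds to $\tau=0$.

Add the other species one at a time, uncoupled, with $J_{jj}=-c_j<0$. Their eigenvalues $-(d_jy+c_j)$ are negative for $y\geq0$. At $\tau=0$, the curve $p=0$ of the species already present is reduced. By Lemma 2, it has finitely many points at which $\lambda$ is a multiple root or $-\lambda$ is a root. Choose $c_j$ so that the line $\lambda=d_jy+c_j$ misses these points and meets the curve transversally, which excludes finitely many values.

Then $p_\lambda p_y\neq0$ at the new solution of T, and the new solutions of H are separated with $\theta'\ne0$. The new eigenvalue differs from $0$ at the old solutions of T, and from $\pm\mu$ at those of H. So near $\tau=0$ the added species multiply $S$, $W$ and $B$ by nonvanishing factors. In each of the following cases, the solution at $y=-1$ also contributes a nonvanishing factor, because $U(-1),V(-1)>0$.

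For $S$, take $U=(y-1)^2-\tau$ and $V=y^2+1$. At $y=1\pm\sqrt\tau$, the factor $p_y(0,y)$ has exact order $\sqrt\tau$, so $S$ has a simple zero at $\tau=0$. At $J_0$, the only root with $\operatorname{Re}\lambda\geq0$ and $y\geq0$ is a simple zero root at $y=1$. The function $\varphi=-\min p(0,y)$, minimised over $y$ near $1$, has the required properties.

For $W$, take $U=y^2+1$ and $V=(y-1)^2-\tau$. By (5) and Lemma 4, $\mathcal J$ has exact order $\sqrt\tau$ at $y=1\pm\sqrt\tau$, so $W$ has a simple zero at $\tau=0$. At $J_0$, the only roots with $\operatorname{Re}\lambda\geq0$ and $y\geq0$ are a simple imaginary pair at $y=1$. Take $\varphi=\max\theta(y)$, over $y$ near $1$.

For $B$, take $U=(y-1)(y-3)$ and $V=(y-2)(y-3)-\tau$. Since $a_2(1)>0$ and $a_2(3)=-e\tau/e_1$, the polynomial $B$ has a simple zero at $\tau=0$. At $J_0$, the cubic is stable for $0\le y<1$ and for $y>3$. For $1\le y<3$, it has a root $\lambda\geq0$, and the other two have negative sum and positive product. At $y=3$, it has a double zero root.

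For $J$ near $J_0$, the two small roots near $y=3$ solve $\lambda^2-\theta\lambda+\pi=0$. Here $\pi$ increases through a simple zero $y_J$, and $\theta$ decreases by (5). Put $\varphi=\theta(y_J)$. If $\varphi\le0$, these roots are real for $y\le y_J$ and have negative real parts for $y>y_J$. If $\varphi>0$, they are non-real with positive real part just before the zero of $\theta$.

In all three cases $\partial_\tau\varphi>0$, and the simple zero shows that $F$ is not a proper power.

*The polynomial $\Delta$.* For small $\eta>0$, realise
$$\begin{aligned}p_1&=\lambda^2+(d_1+d_2)(y+1)\lambda+d_1d_2(y-1)(y-2),\\ p_2&=\lambda^2+(d_3+d_4)(y+1)\lambda+d_3d_4(y-2+\eta)(y-3)\end{aligned}$$
by two-species blocks $J_1,J_2$. For $y\ge0$, each has at most one root with $\operatorname{Re}\lambda\ge0$, and this root is real and simple. It is present on $[1,2]$ for $p_1$ and on $[2-\eta,3]$ for $p_2$. On $[2-\eta,2]$, the first has negative derivative and the second has positive derivative. They therefore cross exactly once, transversally, at a point $z_0$ with $\lambda>0$.

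Let $J_0$ be block upper triangular with diagonal blocks $J_1,J_2,-I$. Choose the block coupling $J_1$ to $J_2$ so that, at $z_0$, it maps the kernel of the second diagonal block of $K$ outside the range of the first. Then $K$ has rank $N-1$, and its null vector $v$ comes from the first block. Both off-diagonal entries of $J_1$ are nonzero, since a stable triangular block has no instability. Hence $v$ has two nonzero entries and is not an eigenvector of $D$.

At $z_0$ we have $p_{\lambda\lambda}>0$, and the local minimum of $p$ over $\lambda$ has a nondegenerate maximum $0$ as a function of $y$. For nearby $J$, let $\varphi$ be this maximum, that is, the critical value of $p$ near $z_0$. The two colliding roots are real for all nearby $y$ exactly when $\varphi\le0$. Also, $\Delta=0$ when $\varphi=0$, and $d\varphi$ is a nonzero multiple of $u^{\mathsf T}(dJ)v$.

It remains to show that $\Delta$ is not a proper power. Call a singular point *good* if $K$ has rank $N-1$, $v$ is not an eigenvector of $D$, $p_{\lambda\lambda}\ne0$ and the Hessian of $p$ is nondegenerate. Good points form an open subset of the variety $Y$ in Lemma 5, and the example shows that it is nonempty. By the dimension counts there, some $J_*$ with $\Delta(J_*)=0$ has only good singular points $z_1,\dots,z_r$.

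Near $z_i$, the restriction of $p$ to the curve $p_\lambda=0$ is $\varphi_i(J)+\xi^2$ in a suitable local coordinate $\xi$, where $\varphi_i$ is the critical value. The product of $p_y$ over its two zeros is a unit times $\varphi_i$. So $\Delta$ is a unit times $\varphi_1\cdots\varphi_r$ near $J_*$.

If $d\varphi_i$ and $d\varphi_j$ are proportional, the two points share the null vector $v$, and $(\lambda_i-\lambda_j)v+(y_i-y_j)Dv=0$ forces $z_i=z_j$. The lowest Taylor term of $\Delta$ at $J_*$ is thus a product of pairwise non-proportional linear forms, and $\Delta$ is not a proper power. ∎

**Proof of Theorem 2.** Lemmas 5 and 6 give (a). The region $\varphi>0$ in the last example gives (c), because away from $z_0$ all roots with $\operatorname{Re}\lambda\geq0$ remain real and simple. Each real hypersurface $\{\varphi=0\}$ is Zariski dense in the corresponding irreducible hypersurface $\{F=0\}$, which gives one inclusion in (b).

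For the other, let $J$ be stable with $SBW\ne0$, and with $\Delta\ne0$ if $N\ge4$. Turing–Hopf instability is an open condition, so suppose there is none. At a nonzero imaginary root, (4) would give $\operatorname{Re}(p_\lambda\overline{p_y})\ne0$, and the root would cross the axis transversally. So no such root occurs for $y\geq0$. Since $B\ne0$, there is no multiple zero root either, and $\sigma_H=0$ for $q=p$.

For $N=3$, Lemma 3(c) gives $\sigma_C=0$. For $N\ge4$, a positive root of multiplicity $m\ge2$ at $y_0>0$ has $p_y\ne0$. Locally $y-y_0=c(\lambda-\lambda_0)^m+\cdots$ with $c\neq0$, which produces non-real roots on at least one side of $y_0$. So again $\sigma_C=0$, and no nearby $J$ has a Turing–Hopf instability.

If $J$ has an instability, it persists. If not, then $p(0,y)\geq0$ for $y\geq0$, and $S\ne0$ rules out zeros. Then $p(\cdot,y)$ is stable for all $y\ge0$, which also persists. ∎

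The minors of the matrices $M_X(g)$ can have larger degree than Theorem 3 allows. The last lemma replaces these matrices by congruent ones.

**Lemma 7.** For each $X$, there are finitely many nonzero polynomials on $\mathcal P$ whose signs determine $\sigma_X$ wherever none of them vanishes. Their weights are at most $N(N-1)(N-2)$ for $X=T,H$, and at most $N(N-1)^2$ for $X=C$.

*Proof.* Write $n=n_X$, $\nu=\nu_X$ and $h=q_{\lambda\lambda}$. Include $\nu(y)$ in the list, together with $\nu(x)$ for H and C, and $\nu(h)$ for C. These satisfy the weight bounds. Where they do not vanish, $M_X(g)$ is congruent to
$$M'=M_X(1/g)\quad(X=T,H),\qquad M'=M_C\big(1/(gh^2)\big)\quad(X=C).$$
The signs of the leading principal minors of $M'$ determine its signature when none is zero.

*No principal minor vanishes identically.* It suffices to find $q\in\mathcal P$ for which the listed products are nonzero and $M'$ is definite. For T and H, take $q=\prod_il_i$ with generic $\alpha_i>0$. All solutions are then real and simple, with $y>0$, and with $x<0$ for H.

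For C, take
$$q=\prod_kl_k+\eta^2\sum_{i<j}\prod_{k\ne i,j}l_k .$$
Near $l_i=l_j=0$, put $l_i=\eta u$ and $l_j=\eta v$. As $\eta\to0$, the rescaled system C tends to $uv+1=u+v=0$, which has two simple real solutions. For small $\eta$, all $N(N-1)$ solutions are therefore real and simple, so $h\neq0$ at each. A translation of $(\lambda,y)$ makes their coordinates positive.

*Denominators.* Every minor of $L_f^{-1}$ is a polynomial divided by $\det L_f=\nu(f)$, by Jacobi's identity. By Cauchy–Binet, the same holds for a polynomial matrix times $L_f^{-1}$. For T and H we have $M'=M_X(1)L_g^{-1}$, so the minors have denominator $\nu(g)$.

For C, use the trace formula for complete intersections [16]. If $A=\Bbbk[x,y]/(F_1,F_2)$ is free of finite rank over a ring $\Bbbk$, there is a $\Bbbk$-linear map $\operatorname{res}:A\to\Bbbk$ with
$$\operatorname{tr}L_f=\operatorname{res}\Big(f\,\frac{\partial(F_1,F_2)}{\partial(x,y)}\Big).$$
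By Lemma 2, this applies with $\Bbbk$ the ring of polynomials on $\mathcal P$. The Jacobian determinant of system C equals $-q_yh$ in $A_C$, so
$$M'=-\big(\operatorname{res}(q_ym_im_j)\big)_{i,j}\,L_{gh}^{-1}.$$
The minors thus have denominator $\nu(gh)$, in which $h$ occurs only once.

*Weights.* Add the numerators of the leading minors to the list. Order the monomials by increasing weight $w_i$, and let $\omega_j$ be the weight of the $j$-th numerator, with $\omega_0$ the weight of the denominator. Then $\omega_j-\omega_{j-1}=2w_j-c$, where $c$ is the weight of $g$ for T and H, and of $gh^2$ for C. So $\omega_j$ is convex in $j$, and it suffices to bound its end values.

The monomials have mean weight $(N-1)/2$ for T. They have mean weight $N-2$ for H and $N-\frac32$ for C, as is seen for each fixed exponent $a$.

For T and H, this gives $\omega_n=2\sum_iw_i$, which is $N(N-1)$ and $N(N-1)(N-2)$ respectively. Also $\omega_1=(n-1)c\le N(N-1)(N-2)$, because $c\le1$ for T and $c\le3$ for H.

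For C, it gives $\omega_n=n(N-1)=N(N-1)^2$. If $g\in\{1,x,y\}$, then $\omega_0\le n(N-1)$ as well.

The remaining case is $g=xy$ in C, where $c=2(N-1)$ and a different order is needed. List first the monomials $x^ay^b$ with $a\ge1$ and $a+b\le N-2$, and then the others by increasing weight. A minor on the first group is a minor of
$$M_C\big(x/(yh^2)\big)=-\big(\operatorname{res}(xq_ym_im_j)\big)_{i,j}\,L_{yh}^{-1}.$$
It needs only the denominator $\nu(yh)$, of weight $n(N-1)$. Each monomial in this group lowers the weight of the numerator, and the total decrease is
$$\sum_{w=1}^{N-2}2w(N-1-w)=\tfrac13N(N-1)(N-2).$$
The next monomial is $1$. From there on, use the denominator $\nu(xyh)$, of weight $nN$. The first such numerator has weight
$$nN-\tfrac13N(N-1)(N-2)-2(N-1)=n(N-1)-\tfrac13(N-1)(N-2)(N-3).$$
This is at most $n(N-1)$. The later weights are convex and end at $n(N-1)$, which completes the proof. ∎

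**Proof of Theorem 3.** The answer given by a criterion is locally constant wherever none of its polynomials vanishes. If the answer changes across a hypersurface $\{\varphi=0\}$ of Lemma 6, the product of the polynomials vanishes there. The irreducible polynomial $F$ then divides one of them.

So a criterion for instability contains a multiple of $W$. A criterion for either type contains a multiple of $B$ and, if $N\ge4$, a multiple of $\Delta$. This proves the lower bounds.

For the upper bounds, fix $q_*\in\mathcal P$ at which none of the polynomials in Lemma 7 vanishes. Put
$$q=(1-\delta)\,\mathcal N_\varepsilon p+\delta q_*\in\mathcal P,$$
where first $\varepsilon>0$ and then $\delta>0$ are taken sufficiently small. By Lemma 1 and the openness statements above, $q(\cdot,0)$ is stable and the proof of Theorem 1 applies to $q$. Thus $\sigma_T$ and $\sigma_H$ decide whether $J$ has an instability. Together with $\sigma_C$ they decide the type, and $\sigma_C$ is not needed for $N=3$.

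Let $G$ be one of the polynomials in Lemma 7. A coefficient of $q$ of weight $w$ has degree at most $w$ in $J$. Hence
$$G(q)=\sum_{i,j}G_{ij}(J)\,\delta^i\varepsilon^j,$$
where $\deg G_{ij}$ is at most the weight of $G$. For every $J$, some $G_{ij}(J)$ is nonzero, because $G(q)=G(q_*)\ne0$ at $\delta=1$. For $\varepsilon$ and $\delta$ as above, $G(q)$ is therefore nonzero and has the sign of the lexicographically first nonzero $G_{ij}(J)$. The nonzero polynomials $G_{ij}$ form criteria of the stated degrees. ∎

## 5. Conclusions

Theorem 1 decides whether there is a diffusion-driven instability, and of which type, for any number of species and any diffusion matrix. For distinct positive diffusivities, Theorem 2 identifies every boundary between the types. Three irreducible hypersurfaces occur for three species. A fourth, on which two growing modes collide, appears with four species, and no further kind appears in larger systems. Theorem 3 shows that the degrees of these hypersurfaces give the exact least degree of any inequality conditions.

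The least degrees for repeated diffusivities are not determined here. As in [1], the results concern linear stability over all wavenumbers and do not identify the nonlinear pattern that is selected.
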